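# Rotating doubly connected patches for the 3D quasi-geostrophic model beyond the spectral condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hmidi and Mateu constructed one curve of $m$-fold rotating patches near a doubly connected revolution shape, for large $m$ and under a spectral condition. We give the necessary and sufficient condition for the existence of such curves at large $m$. It is strictly weaker than theirs, and it fails on an open set of shapes. Under their condition we find a second curve and, for every $m\ge2$, two infinite sequences of bifurcation points. Finally, for every shape and every $m\ge 2$, with no spectral condition, exactly $m$-fold rotating patches bifurcate after an arbitrarily $C^1$-small change of the shape near one pole.

## 1. Introduction

The three-dimensional quasi-geostrophic system governs the potential vorticity $q$ of a strongly stratified, rapidly rotating fluid:
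$$\partial_tq-\partial_2\psi\,\partial_1q+\partial_1\psi\,\partial_2q=0,\qquad \psi=-N*q,\qquad N(x)=\frac1{4\pi|x|}.$$
A bounded domain $D$ is a *rotating patch* if the solution starting from $\mathbf 1_D$ turns rigidly about the vertical axis with constant angular velocity $\Omega$. Every revolution shape is a trivial example.

For the planar Euler equations, rotating patches were obtained near the disc in [2, 13] and near the annulus in [5]; see [7, 12] for recent accounts. For the present model, García, Hmidi and Mateu treated simply connected revolution shapes in [8] and doubly connected ones in [9]. The latter is the closest earlier work, and we know of no later improvement of it.

We use cylindrical coordinates $(R,\theta,z)$. Let $D_0$ be the region between the surfaces
$$\Sigma_j=\{(\rho_j(\phi)e^{i\theta},d_j\cos\phi):\ \phi\in[0,\pi],\ \theta\in\mathbb T\},\qquad d_1>d_2>0,$$
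and assume

**(H)** $\quad\rho_j\in C^2([0,\pi])$, $\quad C^{-1}\sin\phi\le\rho_j(\phi)\le C\sin\phi$, $\quad\Sigma_1\cap\Sigma_2=\emptyset$.

These are the assumptions of [9] without the equatorial symmetry. The stationary flow has angular velocity $\omega=\partial_R\psi_0/R$, and we set
$$[a_j,b_j]=\omega(\Sigma_j),\qquad j=1,2.$$
The main theorem of [9] assumes $b_2<a_1$ and gives one curve of $m$-fold rotating patches for each large $m$. That paper asks whether this condition is generic. Its method uses only the largest eigenvalue of an auxiliary operator.

We deform $D_0$ by replacing $\rho_j(\phi)$ with $r_j(\phi,\theta)$, and use the following terms.

- A patch is *$m$-fold* if the $r_j$ are even and $2\pi/m$-periodic in $\theta$. It is *exactly $m$-fold* if they have no smaller common period.
- An $m$-fold patch is *principal* if $\partial_\theta\psi$ has no zero in the sector $S_m=\{R>0,\ 0<\theta<\pi/m\}$. Principal patches are exactly $m$-fold. The solutions of [9] are principal (Remark 6.2).
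- A *branch at $\Omega_*$* is a curve $s\in(-\delta,\delta)\mapsto(\Omega(s),r(s))$ through $(\Omega_*,\rho)$, real analytic in $\mathbb R\times C^{1,\alpha}$ for each $\alpha\in(0,1)$. For $s\ne0$ it consists of non-axisymmetric rotating patches whose horizontal sections have the same areas as those of the revolution shape.

Exactly one of the three cases in the first theorem occurs.

**Theorem 1.1.** *Assume (H).*

1. *If $b_2<a_1$, there is $m_*\ge2$ such that for each $m\ge m_*$ there are two branches of principal $m$-fold patches, at points $\Omega_m^-<\Omega_m^+$. Moreover $\Omega_m^-\downarrow b_2$ and $\Omega_m^+\uparrow a_1$.*
2. *If $a_1\le a_2$, then for every $m\ge2$ there is a branch of principal $m$-fold patches.*
3. *If $a_2<a_1\le b_2$, then for each large $m$ some Lipschitz neighborhood of $D_0$ contains no principal $m$-fold rotating patch, whatever $\Omega$ is. If also $a_1<b_2$, every non-axisymmetric $m$-fold rotating patch in this neighborhood has a critical layer: $\partial_R\psi/R-\Omega$ takes both signs on one of its two boundary surfaces.*

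The neighborhood is taken in the norm (2.3). Each case contains an open set of profiles (Section 6.4). So the condition of [9] is neither generic nor necessary, but it cannot simply be deleted.

The second theorem concerns the lower eigenvalues. Let $\Lambda_n$ be the set of $\Omega\in(b_2,a_1)$ for which the linearized equation has a nonzero solution $h(\phi)\cos n\theta$.

**Theorem 1.2.** *Assume (H) and $b_2<a_1$. There is a finite set $\mathscr E$ such that the following holds for every $m\ge2$.*

1. *The set $\Lambda_m$ is infinite, and its accumulation points are exactly $b_2$ and $a_1$.*
2. *There is an $m$-fold branch at every $\Omega_*\in\Lambda_m\setminus\mathscr E$, and at every $\Omega_*\in\Lambda_m$ if $m\ge m_*$.*
3. *This branch is exactly $m$-fold if $\Omega_*\notin\bigcup_{l\ge2}\Lambda_{lm}$.*

The third theorem has no spectral condition and no restriction on $m\geq 2$.

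**Theorem 1.3.** *Assume (H), and let $m\ge2$ and $\varepsilon>0$. There is a doubly connected revolution shape $D_0'$ with $C^2$ boundary such that:*

1. *$D_0'$ agrees with $D_0$ outside the ball of radius $\varepsilon$ about the north pole of $\Sigma_1$, and $\partial D_0'$ is $\varepsilon$-close to $\partial D_0$ in $C^1$;*
2. *a branch of principal, hence exactly $m$-fold, doubly connected rotating patches starts from $D_0'$, at some $\Omega_*>1/\varepsilon$.*

Thus the obstruction in Theorem 1.1(3) disappears in the $C^1$ topology of surfaces. A dependence on the topology of this kind was found by Lin and Zeng near Couette flow [17]. The angular velocity is also unbounded here, whereas nontrivial planar patches require $0<\Omega<1/2$ [10].

Two questions remain open. We do not decide whether patches with critical layers accumulate at $D_0$ in case 3. We also do not determine the exact symmetry at the resonances excluded in Theorem 1.2(3).

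The proofs replace the hypergeometric kernels of [8, 9] by a Rayleigh quotient for the stream function, in the manner of Birman and Schwinger. This quotient still makes sense when the symmetrizing measure of [9] changes sign. The nonlinear equation is an analytic gradient equation on a Lipschitz space, so any change of Morse index gives a curve. The idea of forcing the largest eigenvalue to blow up at an extremum of $\omega$ comes from [8]. Sign conditions in a sector were used for planar patches in [11].

Section 2 sets up the equation and Section 3 linearizes it. Section 4 contains the spectral analysis and Section 5 the nonlinear estimates. The theorems are proved in Section 6, using the standard results stated in the Appendix.

## 2. Contour dynamics equations

### 2.1. Admissible shapes

Theorem 1.3 requires shapes with flat parts. We call a bounded open revolution set $D_0$ *admissible* if its boundary consists of finitely many horizontal discs and annuli together with a lateral part
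$$\Sigma=\gamma_0(I\times\mathbb T),\qquad\gamma_0=(\rho(\phi)e^{i\theta},\zeta(\phi)),$$
subject to the following conditions.

- $I$ is a finite disjoint union of compact intervals, and $(\rho,\zeta)\in C^2(I)$ is injective with nonvanishing derivative.
- $\rho>0$ and $\zeta'\neq0$ in the interior of $I$, and $\zeta'/\rho$ is Lipschitz.
- For a sign $\sigma$ that is constant on each interval,
$$\mathbf 1_{D_0}=\sum_{\phi:\ \zeta(\phi)=z}\sigma(\phi)\mathbf 1_{\{R<\rho(\phi)\}}\quad\text{a.e.}\tag{2.1}$$

Shapes satisfying (H) are admissible, with $\sigma=1$ on $\Sigma_1$ and $\sigma=-1$ on $\Sigma_2$. We equip $\Sigma$ with the signed measure $d\mu=\sigma|\zeta'|\,d\phi\,d\theta$. Since $|\zeta'|\le C\rho$,
$$|\mu|(B(x,t))\le Ct^2,\qquad\int\rho^{-1}d|\mu|<\infty.\tag{2.2}$$

### 2.2. Function spaces

Let $\mathcal B$ be the Banach algebra of functions $g(\phi,\theta)$, locally Lipschitz where $\rho>0$, with finite norm
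$$\|g\|_{\mathcal B}=\|g\|_\infty+\|\rho\,\partial_\phi g\|_\infty+\|\partial_\theta g\|_\infty.\tag{2.3}$$
Put $r=\rho(1+g)$ and $\gamma=(re^{i\theta},\zeta)$.

The function equal to $\rho g$ on $\Sigma$ and to $0$ on the axis has Euclidean Lipschitz norm $O(\|g\|_{\mathcal B})$. Indeed, two points on one component of $\Sigma$ are joined by an arc of the smaller parallel and an arc of meridian, of total length comparable to their distance. Let $f$ be the linear Whitney extension of this function [22, Ch. VI], and set
$$\Phi=\mathrm{Id}+f\,e_R.$$
Then $\|D\Phi-\mathrm{Id}\|_\infty\le C\|g\|_{\mathcal B}$ and $\Phi\circ\gamma_0=\gamma$. For small real $g$, the map $\Phi$ is bi-Lipschitz and preserves $\theta$ and $z$. The deformed patch $D=\Phi(D_0)$ satisfies (2.1) with $r$ in place of $\rho$.

For $m\ge2$, let $X_m$ consist of the $\xi\in\rho^2\mathcal B$ that are even, $2\pi/m$-periodic and of mean zero in $\theta$. An equivalent norm on $X_m$ is $\|\mathsf D\xi\|_\infty$, where
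$$\mathsf D\xi=(\rho^{-1}\partial_\phi\xi,\ \rho^{-2}\partial_\theta\xi).$$
We write $L^2_m$ for the closure of $X_m$ in $L^2(|\mu|)$.

### 2.3. Rotating patches

Let $\psi=-N*\mathbf 1_D$, and define
$$(V_1,V_2,V_3)=\Big(\frac{\partial_R\psi}R,\ \frac{\partial_\theta\psi}{R^2},\ \partial_z\psi\Big)\circ\gamma,\qquad G=\psi(\gamma)-\frac\Omega2r^2.$$
The chain rule gives
$$\partial_\phi G=(V_1-\Omega)\,r\partial_\phi r+\zeta'V_3,\qquad\partial_\theta G=(V_1-\Omega)\,r\partial_\theta r+r^2V_2.\tag{2.4}$$
The flow is horizontal, so $D$ rotates with angular velocity $\Omega$ if and only if $\partial_\theta G=0$.

As in [1], we use the area variable $r^2=\rho^2+2\xi$, with $\xi\in X_m$. Let $\Pi$ subtract the mean in $\theta$. The equation becomes
$$F(\Omega,\xi):=\Pi G=\Pi[\psi(\gamma)]-\Omega\xi=0.\tag{2.5}$$

This equation is variational. Let $E(\xi)=\frac12\int_D\psi\,dx$, and let $D_t,\psi_t$ correspond to $\xi+t\eta$. Since $r\,dr=d\xi$ and $\psi_t\to\psi$ uniformly,
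$$E(\xi+t\eta)-E(\xi)=\tfrac12\int(\psi_t+\psi)(\mathbf 1_{D_t}-\mathbf 1_D)\,dx=t\int\psi(\gamma)\,\eta\,d\mu+o(t).$$
Hence $\sigma F$ is the $L^2(|\mu|)$-gradient of $E(\xi)-\frac\Omega2[\xi,\xi]$, where
$$[\xi,\eta]=\int\xi\eta\,d\mu.$$

We also need the equation for $w=\partial_\theta\psi$. For an $m$-fold rotating patch, $w$ belongs to $\dot H^1_0(S_m)$ and $\Delta w=\partial_\theta\mathbf 1_D$. Therefore, for $\varphi\in\dot H^1_0(S_m)$ extended by zero,
$$\int\nabla w\cdot\nabla\varphi\,dx=-\int\varphi(\gamma)\,r\partial_\theta r\,d\mu,\qquad w(\gamma)=-(V_1-\Omega)\,r\partial_\theta r.\tag{2.6}$$

## 3. Linearized operator

**Proposition 3.1.** *The derivative of $F(\Omega,\cdot)$ at $0$ is $L_\Omega=\mathcal A-\Omega$, where*
$$\mathcal A\xi=\omega\xi-N*(\xi\mu).$$

*Proof.* We compute the pointwise derivative; Fréchet differentiability is proved in Section 5. For $r_t^2=\rho^2+2t\xi$,
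$$(\psi_t-\psi_0)(x)=-\int_0^t\!\!\int N(x-\gamma_\tau)\,\xi\,d\mu\,d\tau.$$
By (2.2) and the bi-Lipschitz bounds, the inner integral is continuous in $(x,\tau)$. Also $\psi_0(\gamma_t)-\psi_0(\gamma_0)=t\omega\xi+o(t)$. Both resulting terms have mean zero in $\theta$. ∎

Let $\mathcal H_m\subset\dot H^1(\mathbb R^3)$ be the closed span of the functions $U(R,z)\cos n\theta$ with $n\in\{m,2m,\dots\}$. The trace map $\dot H^1\to L^2(|\mu|)$ is compact, because the kernel $N(x-y)$ is weakly singular by (2.2).

For real $\Omega\notin\omega(\Sigma)$, define $B:\mathcal H_m\to L^2_m$ by $Bu=\sigma u|_\Sigma$, and put $M_\Omega=\sigma(\omega-\Omega)$. Then
$$\sigma L_\Omega=M_\Omega-BB^*.$$
The operator $T_\Omega=B^*M_\Omega^{-1}B$ is compact and self-adjoint. Block elimination gives congruences, continuous in $\Omega$:
$$\sigma L_\Omega\oplus\mathrm{Id}\ \sim\ \begin{pmatrix}M_\Omega&B\\B^*&\mathrm{Id}\end{pmatrix}\ \sim\ M_\Omega\oplus(\mathrm{Id}-T_\Omega).\tag{3.1}$$

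Let $\lambda_{n,1}(\Omega)\ge\lambda_{n,2}(\Omega)\ge\dots\ge0$ be the max–min values of $T_\Omega$ on the mode $n\ge1$. They are the max–min values of the quotient
$$\mathcal R_{n,\Omega}(U)=\frac{\displaystyle\int_I\frac{\sigma|\zeta'|}{\omega-\Omega}\,U(\rho,\zeta)^2\,d\phi}{\displaystyle\iint\Big(|\nabla U|^2+\frac{n^2U^2}{R^2}\Big)R\,dR\,dz}.\tag{3.2}$$
Write $\lambda_n=\lambda_{n,1}$. The following facts are immediate from (3.1), (3.2) and compactness.

- $L_\Omega$ has a kernel in the mode $n$ if and only if some $\lambda_{n,k}(\Omega)$ equals $1$.
- Each $\lambda_{n,k}$ is continuous in $\Omega$, and $\lambda_{n,k}(\Omega)\to0$ as $n+k\to\infty$.
- If $\lambda_n(\Omega)>0$, then $\lambda_{n'}(\Omega)<\lambda_n(\Omega)$ for all $n'>n$.

Compactness of the trace also gives
$$\int u^2\,d|\mu|\le\kappa_m\int|\nabla u|^2dx\quad\text{for }u\in\dot H^1_0(S_m),\qquad\text{with }\kappa_m\to0.\tag{3.3}$$

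## 4. Spectral study

### 4.1. Structure of the angular velocity

We regard $\omega(R,z)$ as a function on $\mathbb R^4\times\mathbb R$, radial in the first variable, and lift $\Sigma$ accordingly. This device is familiar from the theory of vortex rings [20].

**Lemma 4.1.** *For an admissible shape, $\omega$ is the Newtonian single layer potential in $\mathbb R^5$ of the density $n_R/R$ on $\Sigma$, where $n$ is the outer normal. In particular, $\omega$ is continuous and vanishes at infinity.*

*Under (H) we have $b_2<b_1$. Moreover, if $\omega|_{\Sigma_j}$ has an extremum at $\phi_0$, then*
$$|\omega(\phi)-\omega(\phi_0)|\le C|\phi-\phi_0|^{3/2}\quad\text{on }\Sigma_j.\tag{4.1}$$

*Proof.* The density equals $\sigma|\zeta'|/(\rho\sqrt{\rho'^2+\zeta'^2})$, so it is Lipschitz. Its potential $\tilde\omega$ is continuous and $O(|x|^{-3})$. Off the axis,
$$\Delta_{\mathbb R^3}(x_1\tilde\omega)=x_1\Delta_{\mathbb R^5}\tilde\omega=\partial_1\mathbf 1_{D_0}.$$
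Thus $x_1\tilde\omega-\partial_1\psi_0$ is bounded, harmonic off a line, and zero at infinity. It vanishes, so $\tilde\omega=\omega$.

Under (H), $\omega$ is subharmonic and nonconstant inside the lifted $\Sigma_1$. The strong maximum principle gives $b_2<b_1$.

The lifted $\Sigma_j$ are closed $C^2$ hypersurfaces, including at the poles. A single layer potential with Lipschitz density is $C^{1,1/2}$ on such a hypersurface [19, Ch. II]. Its tangential gradient vanishes at an extremum, which gives (4.1). Compare [9, Proposition 4.1]. ∎

### 4.2. The largest eigenvalue

**Lemma 4.2.** *Let $g$ be small, let $W$ be a bounded function of any sign, and let $m\geq1$. Suppose that*
$$\lambda=\sup_{u\in\dot H^1_0(S_m)}\frac{\int W\,u(\gamma)^2\,d|\mu|}{\int|\nabla u|^2\,dx}>0.$$
*Then every maximizer is continuous and has no zero in $S_m$, and $\lambda$ is simple. In particular, $\lambda_m(\Omega)$ is simple whenever it is positive, with a positive maximizer $U$.*

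*Proof.* If $u$ is a maximizer, so is $|u|$. Both solve $-\lambda\Delta v=v\tau$, where $\tau=\gamma_*(W|\mu|)$.

Write $\tau=\operatorname{div}Y$ with $Y=-\nabla N*\tau$. By (2.2), $|Y(x)|\le C(1+|\log\operatorname{dist}(x,\Phi(\Sigma))|)$, so $Y\in L^p_{\rm loc}$ for all finite $p$. The equation reads
$$-\lambda\Delta v=\operatorname{div}(vY)-Y\cdot\nabla v.$$
For coefficients in $L^p_{\rm loc}$ with $p>3$, weak solutions are continuous and nonnegative ones satisfy Harnack's inequality [21]. Hence $|u|>0$ in $S_m$. Two independent maximizers would have a nontrivial combination vanishing at a point, so $\lambda$ is simple.

For the last assertion, take $g=0$ and $W=\sigma/(\omega-\Omega)$, and expand in the functions $\sin(lm\theta)$. ∎

### 4.3. The lower eigenvalues

**Lemma 4.3.** *Assume (H), and fix $n,k\ge1$. If $b_2<a_1$ or $a_1\le a_2$, then $\lambda_{n,k}(\Omega)\to\infty$ as $\Omega\uparrow a_1$. If $b_2<a_1$, the same holds as $\Omega\downarrow b_2$.*

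*Proof.* Let $\omega|_{\Sigma_1}$ attain its minimum at $\phi_0$. For small $t=4^{-i}$, choose $\phi_t\in(0,\pi)$ with $|\phi_t-\phi_0|=t$. Let $U_t$ be a standard bump of height one and radius $ct$, centered at $(\rho_1(\phi_t),d_1\cos\phi_t)$.

For small fixed $c$, the supports are disjoint and avoid $\Sigma_2$. On the support of $U_t$ we have $R\approx\rho_1(\phi_t)\gtrsim t$. The denominator in (3.2) is therefore at most $C_n\rho_1(\phi_t)$. By (4.1) and (H),
$$\int_0^\pi\frac{d_1\sin\phi}{\omega-a_1}\,U_t^2\,d\phi\ \ge\ c'\,\rho_1(\phi_t)\,t^{-1/2}.\tag{4.2}$$
This inequality needs only (H), and it includes the case where $\phi_0$ is a pole.

Test (3.2) on the span of $k$ such bumps with $t$ small, and let $\Omega\uparrow a_1$ by monotone convergence. Near $b_2$, use the maximum of $\omega|_{\Sigma_2}$, where the weight is $|\zeta'|/(\Omega-\omega)$. ∎

The next lemma is the classical Pontryagin–Krein count.

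**Lemma 4.4.** *Assume (H) and $b_2<a_1$. For all $\Omega\in(b_2,a_1)$ outside a finite set $\mathscr E$, the form $[\cdot,\cdot]$ is definite on the kernel of $L_\Omega$ in $L^2(|\mu|)$. If $\lambda_m<1$ somewhere in $(b_2,a_1)$, the form is definite on the kernel in $L^2_m$ for every $\Omega\in(b_2,a_1)$.*

*Proof.* Fix $\Omega_0\in(b_2,a_1)$ and put $Q(h)=[L_{\Omega_0}h,h]$. Here $M_{\Omega_0}\ge c>0$ and $BB^*$ is compact. So subspaces on which $Q\le0$ have bounded dimension.

If $\mathcal Ah=\Omega h$, then $Q(h)=(\Omega-\Omega_0)[h,h]$. Eigenvectors with distinct real eigenvalues are independent and orthogonal for $[\cdot,\cdot]$, hence also for $Q$. Thus only finitely many real eigenspaces contain a nonzero vector with $Q\le0$. On all the others, $[\cdot,\cdot]$ is definite.

If $\Omega_0$ is chosen with $\lambda_m(\Omega_0)<1$, then (3.1) shows that $Q$ is positive definite on $L^2_m$, and there are no exceptions. ∎

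## 5. Nonlinear action

### 5.1. Analyticity

**Lemma 5.1.** *Let $D_0$ be admissible, $m\ge2$ and $\alpha\in(0,1)$. On small $m$-fold $g\in\mathcal B$, the maps $g\mapsto V_1,V_2,V_3$ are real analytic with values in $C^\alpha(I\times\mathbb T)$.*

*Proof.* Allow $g$ to be complex, and write $\langle v\rangle=(v\cdot v)^{1/2}$ for $v\in\mathbb C^3$. Then
$$\langle\Phi(x)-\Phi(y)\rangle=|x-y|\,\big(1+O(\|g\|_{\mathcal B})\big).$$
We give formulas that are pointwise holomorphic in $g$ and uniformly bounded in $C^\alpha$. Cauchy's formula then gives analyticity with values in $C^\alpha$.

*The vertical derivative.* For $x=\gamma_0(\phi,\theta)$,
$$V_3=\frac1{4\pi}\int_{D_0}\frac{x_3-y_3}{\langle\Phi(x)-\Phi(y)\rangle^3}\det D\Phi(y)\,dy.$$
The kernel is $O(|x-y|^{-2})$ and its $x$-gradient is $O(|x-y|^{-3})$. So $V_3$ is uniformly log-Lipschitz.

*The horizontal derivatives.* A tilde denotes evaluation at the integration point $y\in\Sigma$. For real $g$, the divergence theorem in each horizontal plane gives
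$$\nabla_h\psi=\int N(\cdot-\tilde\gamma)\,\tilde{\mathsf n}\,d\mu,\qquad\mathsf n=r\,e_R-\partial_\theta r\,e_\theta=O(\rho).\tag{5.1}$$
Since $m\ge2$, this vanishes at $x^0=(0,0,\zeta(\phi))$. Put $\ell_1=\langle\gamma-\tilde\gamma\rangle$ and $\ell_0=\langle x^0-\tilde\gamma\rangle$. Subtracting the value at $x^0$ yields
$$V_1e_R+V_2e_\theta=\frac1{4\pi}\int k\,\frac{\tilde{\mathsf n}}{\tilde\rho}\,d\mu,\qquad k=\frac{\tilde\rho\,\big(2\tilde r\cos(\theta-\tilde\theta)-r\big)}{\ell_0\,\ell_1\,(\ell_0+\ell_1)}.$$
We use this formula for complex $g$. The numbers $\ell_0,\ell_1$ have small arguments, so
$$|\ell_1|\approx|x-y|,\qquad\tilde\rho\lesssim|\ell_0|,\qquad\rho+\tilde\rho\lesssim|\ell_0|+|\ell_1|\approx|\ell_0+\ell_1|.$$
In addition, $|\nabla_{\phi,\theta}r|+|\nabla_{\phi,\theta}\ell_1|\lesssim1$ and $|\nabla_{\phi,\theta}\ell_0|\lesssim|\zeta'|\lesssim\rho$. It follows that
$$|k|\lesssim\frac1{|x-y|},\qquad|\nabla_{\phi,\theta}k|\lesssim\frac1{|\ell_1|^2}+\frac\rho{|\ell_0\ell_1|}\lesssim\frac1{|x-y|^2}+\frac1{\tilde\rho}.$$

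Take two parameter points at distance $t$. Use the first bound where $|x-y|\le Ct$, and the second bound elsewhere. By (2.2), the two integrals differ by $O(t\log(1/t))$. ∎

### 5.2. Fredholm structure and regularity

**Proposition 5.2.** *Near $\xi=0$, the map $F$ is real analytic with values in $X_m$. For $\Omega\in\mathbb C\setminus\omega(\Sigma)$, the operator $L_\Omega$ is Fredholm of index zero on $X_m$, and it is invertible outside a discrete subset. For real $\Omega\notin\omega(\Sigma)$, its kernels in $X_m$ and $L^2_m$ are the same space $\mathcal N$, and $\sigma L_\Omega X_m=X_m\cap\mathcal N^\perp$.*

*Proof.* The map $\xi\mapsto g=\sqrt{1+2\xi/\rho^2}-1$ is analytic, because $\mathcal B$ is a Banach algebra. By (2.4),
$$\mathsf DF=\Big(\Pi\Big[(V_1-\Omega)\Big(\rho'+\frac{\partial_\phi\xi}\rho\Big)+\frac{\zeta'}\rho V_3\Big],\ \ (V_1-\Omega)\frac{\partial_\theta\xi}{\rho^2}+\frac{r^2}{\rho^2}V_2\Big).$$
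This is analytic in $L^\infty$ by Lemma 5.1, and $F$ inherits the symmetries of $\xi$. So $F$ is analytic with values in $X_m$.

At $\xi=0$ we have $V_1=\omega$ and $V_2=0$. Differentiating the formula gives
$$\mathsf DL_\Omega\xi=(\omega-\Omega)\mathsf D\xi+\mathsf K\xi,$$
where $\mathsf K$ is bounded into $C^\alpha$, hence compact into $L^\infty$. For $\Omega\notin\omega(\Sigma)$ we obtain
$$\|\xi\|\le C(\|L_\Omega\xi\|+\|\mathsf K\xi\|_\infty),$$
so $L_\Omega$ is semi-Fredholm. The set $\mathbb C\setminus\omega(\Sigma)$ is connected, and $\mathcal A-\Omega$ is invertible for large $|\Omega|$. Constancy of the index and the analytic Fredholm theorem [14, Ch. IV] give the second assertion.

Let $\mathcal N'$ be the kernel in $L^2_m$. By symmetry, $\sigma L_\Omega X_m\subset X_m\cap\mathcal N'^\perp$. By density, the latter space has codimension $\dim\mathcal N'$ in $X_m$. Index zero gives $\dim\mathcal N'\le\dim\mathcal N$. Since $\mathcal N\subset\mathcal N'$, the remaining assertions follow. ∎

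**Lemma 5.3.** *An analytic curve of zeros of $F$ in $\mathbb R\times X_m$ through $(\Omega_*,0)$, with $\Omega_*\notin\omega(\Sigma)$, gives near that point an analytic curve of radii in $C^{1,\alpha}(I\times\mathbb T)$.*

*Proof.* Near that point, $V_1-\Omega$ does not vanish. By (2.4),
$$\partial_\theta\log r=-\frac{V_2}{V_1-\Omega}.$$
The mean of $r^2/\rho^2$ is one. So $r/\rho$ and $\partial_\theta r$ are analytic $C^\alpha$-valued functions of $(\Omega,V_1,V_2)$.

Next, $G=c(\phi)$, and (2.4) gives
$$\frac r\rho\,\partial_\phi r=\frac{c'/\rho-(\zeta'/\rho)V_3}{V_1-\Omega}.$$
The left side has mean $\rho'$. Averaging expresses $c'/\rho$ analytically in $C^\alpha$, and the same then holds for $\partial_\phi r$. ∎

## 6. Main results and examples

### 6.1. A bifurcation criterion

**Proposition 6.1.** *Let $D_0$ be admissible, $m\ge2$ and $\Omega_*\in\mathbb R\setminus\omega(\Sigma)$. Let $\mathcal N$ be the kernel of $L_{\Omega_*}$ in $X_m$.*

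*(a) If $\mathcal N\neq\{0\}$ and $[\cdot,\cdot]$ is definite on $\mathcal N$, there is an $m$-fold branch at $\Omega_*$.*

*(b) If $\lambda_m-1$ changes sign at $\Omega_*$, there is a branch of principal $m$-fold patches at $\Omega_*$.*

*Proof.* Let $\mathsf P$ be the orthogonal projection onto $\mathcal N$. By Proposition 5.2 and the implicit function theorem, the equation
$$(\mathrm{Id}-\mathsf P)\,\sigma F(\Omega,h+\eta)=0,\qquad h\in\mathcal N,\quad\eta\in X_m\cap\mathcal N^\perp,$$
has a local analytic solution $\eta(\Omega,h)$ with $\eta(\Omega,0)=0$.

The reduced map $\mathsf P\sigma F(\Omega,h+\eta(\Omega,h))$ is analytic. It is the $h$-gradient of the functional of Section 2.3 evaluated at $h+\eta(\Omega,h)$. Its derivative at $h=0$ is the Schur complement $S(\Omega)$ of $\sigma L_\Omega$ on $\mathcal N$, which is invertible for $\Omega\ne\Omega_*$ nearby. By (A1), (A2) and Lemma 5.3, a branch exists if the Morse index of $S$ changes at $\Omega_*$.

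In case (a), $S(\Omega_*)=0$ and $S'(\Omega_*)=-\mathsf P\sigma\mathsf P$ is definite. The index changes by $\dim\mathcal N$.

In case (b), Lemma 4.2 shows that $1$ is a simple eigenvalue of $T_{\Omega_*}$ and that all others are smaller. So the Morse index of $\mathrm{Id}-T_\Omega$ changes by one. On $L_m^2$, the operator $\sigma L_\Omega$ is congruent to the direct sum of $S(\Omega)$ and an invertible family. By (3.1) and (A3), the paths $S$ and $\mathrm{Id}-T$ have the same spectral flow. Hence the index of $S$ also changes by one.

It remains to show that the patches in (b) are principal. For $s\ne0$, the function $w=\partial_\theta\psi$ is not zero. By (2.6), it is an eigenfunction with eigenvalue $1$ for the quotient of Lemma 4.2 with $W=\sigma/(V_1-\Omega)$.

Pull this quotient back by $\Phi$, which preserves $S_m$. As $s\to0$, we have $D\Phi\to\mathrm{Id}$ and $W\to\sigma/(\omega-\Omega_*)$ uniformly, so the max–min values converge. The second one is therefore less than $1$ for small $s$. Thus $w$ is a maximizer, and it has no zero in $S_m$. ∎

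The zeros of $\lambda_m-1$ are isolated, by Proposition 5.2. So (b) applies at some point of any compact interval disjoint from $\omega(\Sigma)$ on which $\lambda_m-1$ takes both signs.

### 6.2. Bifurcation from a fixed shape

*Proof of Theorem 1.1.*

**Case 1.** On $(b_2,a_1)$, the weight in (3.2) is $|\zeta'|/|\omega-\Omega|$, which is strictly convex in $\Omega$. The supremum is attained, so $\lambda_m$ is strictly convex. By Lemma 4.3 it tends to infinity at both ends. It also decreases strictly to zero as $m\to\infty$. Set
$$m_*=\min\Big\{m\ge2:\ \min_{(b_2,a_1)}\lambda_m<1\Big\}.$$
For $m\ge m_*$, the set $\{\lambda_m<1\}$ is an interval $(\Omega_m^-,\Omega_m^+)$. These intervals increase strictly and exhaust $(b_2,a_1)$. Proposition 6.1(b) applies at both endpoints.

**Case 2.** The interval $(-\infty,a_1)$ does not meet $\omega(\Sigma)$. For each $m\ge2$, we have $\lambda_m\to0$ at $-\infty$, and $\lambda_m\to\infty$ at $a_1$ by Lemma 4.3. Apply Proposition 6.1(b).

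**Case 3.** By Lemma 4.1, $a_2<a_1\le b_2<b_1$. Put $\delta=\min(a_1-a_2,\,b_1-b_2)$, and fix $m$ so large that $4\kappa_m<\delta$.

Suppose that non-axisymmetric $m$-fold rotating patches satisfy $g_i\to0$ in $\mathcal B$, and that $V_1-\Omega_i$ does not take both signs on either surface. Principal patches have this property. Indeed, (2.6) and continuity give $|w(\gamma)|\le C|V_1-\Omega_i|$, so $V_1-\Omega_i$ has no zero on the connected set $(0,\pi)\times(0,\pi/m)$. Symmetry extends its sign to the whole surface.

Pass to a subsequence with $\Omega_i\to\Omega_*\in[-\infty,\infty]$. By Lemma 5.1, $V_1\to\omega$ uniformly, so $\Omega_*\notin(a_1,b_1)\cup(a_2,b_2)$. There are two possibilities.

*First possibility: $\Omega_*\ge b_1$ or $\Omega_*\le a_2$.* For large $i$, we have $\sigma(V_1-\Omega_i)\le0$ on one surface, namely $\Sigma_1$ or $\Sigma_2$ respectively. On the other surface, $|V_1-\Omega_i|\ge\delta/2$. Take $\varphi=w$ in (2.6) and apply (3.3) to $w\circ\Phi$. With all integrals over the sector,
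$$\int|\nabla w|^2=\int(V_1-\Omega_i)(r\partial_\theta r)^2\,d\mu\le\frac2\delta\int w(\gamma)^2\,d|\mu|\le\frac{4\kappa_m}\delta\int|\nabla w|^2.$$
So $w=0$ and the patch is axisymmetric, a contradiction. When $a_1<b_2$ this is the only possibility, which proves the assertion on critical layers.

*Second possibility: $\Omega_*=a_1=b_2$.* Here we only need to exclude principal patches. For large $i$, $\sigma(V_1-\Omega_i)>0$ on both surfaces within the sector. Test (2.6) with $\varphi^2/w$, where $\varphi\in C_c^\infty(S_m)$. Picone's inequality gives
$$\int\frac{\varphi(\gamma)^2}{|V_1-\Omega_i|}\,d|\mu|=\int\nabla w\cdot\nabla\frac{\varphi^2}w\le\int|\nabla\varphi|^2.\tag{6.1}$$
By Fatou's lemma, $\int_{\Sigma_1}\varphi^2(\omega-a_1)^{-1}d\mu\le\int|\nabla\varphi|^2$. Choose $\varphi=U_t\chi(\theta)$ with a fixed nonzero $\chi\in C_c^\infty(0,\pi/m)$. For small $t$ this contradicts (4.2). ∎

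*Proof of Theorem 1.2.* Fix $\Omega_0\in(b_2,a_1)$. For large $k$ we have $\lambda_{m,k}(\Omega_0)<1$. By Lemma 4.3, $\lambda_{m,k}$ then takes the value $1$ on each side of $\Omega_0$. Since $\Omega_0$ is arbitrary, $\Lambda_m$ accumulates at both endpoints. Proposition 5.2 excludes other accumulation points.

The second assertion follows from Lemma 4.4 and Proposition 6.1(a).

For the third, an even patch with a smaller period belongs to $X_{lm}$ for some $l\ge2$. Under the stated assumption, $\mathcal N$ contains only the mode $m$, so $\mathsf PX_{lm}=\{0\}$. A small solution in $X_{lm}$ therefore equals $\eta(\Omega,0)=0$. ∎

**Remark 6.2.** In [9] the mean radius is prescribed instead of the area. This corresponds to $r=\rho+\xi/\rho$ and $F=\Pi G$, with the same linearization. Section 5 still applies; in Lemma 5.3 one averages $r/\rho$ and $\partial_\phi r$ instead.

At $\Omega_m^\pm$ the kernel is spanned by one function $h$, and $[h,h]\ne0$ by Lemma 4.4. This is the transversality condition of Crandall and Rabinowitz [4]. Both curves therefore exist in that normalization too, and they are principal by the argument above. For equatorially symmetric shapes and large $m$, the curve at $\Omega_m^+$ is the one of [9, Theorem 6.1], by local uniqueness.

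**Remark 6.3.** On $(b_2,a_1)$, our $\lambda_n$ is the largest eigenvalue studied in [9]. Proposition 4.2(5) of the arXiv version states that it is increasing in $\Omega$. In the derivative computed there, the contribution of the inner surface should carry a minus sign. This does not affect the existence of their curve, but it conceals the point $\Omega_m^-$.

### 6.3. Removing the spectral condition

We build a small tower of gently sloping caps on the north pole. Each cap raises $\omega$ by a fixed amount, however small the cap is. A flat annulus then separates the values of $\omega$ on the last cap from all the others.

*Proof of Theorem 1.3.* We may assume $\varepsilon<1$.

**Step 1: flattening and gluing.** On $\Sigma_1$, keep $\rho_1$ and the south pole, and replace $\zeta'=-d_1\sin\phi$ by $-\chi_1(\phi)\,d_1\sin\phi$. Here $\chi_1$ is smooth, vanishes exactly on $[0,\phi_1]$, takes values in $[0,1]$, and equals $1$ on $[2\phi_1,\pi]$. For small $\phi_1$ this is a localized $C^1$-small change. The new shape is admissible, and its top is a horizontal disc.

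Let $p$ be smooth, positive on an interval $(1,1+\ell)$ with $\ell\le1$, and zero elsewhere. Define the cap
$$K_p=\Big\{0<z<\int_R^\infty p\Big\}.$$
Denote its lateral surface by $\Sigma_p$ and its angular velocity by $\omega_p$. By Lemma 4.1, $\omega_p$ is positive, continuous and zero at infinity.

Suppose a shape has a flat top with center $P$. Gluing $P+\delta K_p$ onto it, with $\delta$ small, gives an admissible shape with $C^2$ boundary and a new flat top. By scaling, the new angular velocity is
$$\omega^{\rm new}=\omega+\omega_p\big((\cdot-P)/\delta\big).$$
Therefore, as $\delta\to0$,
$$\omega^{\rm new}\to\omega\ \text{ uniformly on the old }\Sigma,\qquad\omega^{\rm new}(P+\delta x)\to\omega(P)+\omega_p(x)\ \text{ locally uniformly}.\tag{6.2}$$

**Step 2: choice of the last cap.** Let $\tilde\lambda_n(t)$ be the largest value of (3.2) for $K_p$ alone, with $t$ in place of $\Omega$. We find $p\le\varepsilon/2$ and $0<t_1<t_2<\min_{\Sigma_p}\omega_p$ such that
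$$\tilde\lambda_m(t_1)<1<\mathcal R_{m,t_2}(U)\tag{6.3}$$
for some compactly supported $U$, the quotient being that of $K_p$.

Take $p(R)=\frac\varepsilon2\chi((R-1)/\ell)$, where $\chi\le1$ is a fixed smooth bump, positive exactly on $(0,1)$. Let $d$ denote distance in the meridian plane. Formula (5.1) gives
$$\omega_p=\frac1{4\pi R}\int\!\!\int_0^{2\pi}\frac{\tilde R\cos\theta\,d\theta}{\sqrt{d^2+4R\tilde R\sin^2(\theta/2)}}\;p(\tilde R)\,d\tilde R.$$
On $\Sigma_p$ we have $|R-\tilde R|\le d\le2\ell$, and the inner integral is $2(1+O(\ell))\log(1/d)+O(1)$. Hence
$$\omega_p=\frac{\log(1/\ell)}{2\pi}\int p+O(\ell)\quad\text{on }\Sigma_p.$$
Put $t_2=\min_{\Sigma_p}\omega_p-\ell$. For small $\ell$ we get $t_2>0$, and $\ell\le\omega_p-t_2\le C\ell$ on $\Sigma_p$.

Let $U$ be the logarithmic cutoff equal to $1$ within distance $2\ell$ of $(1,0)$ and to $0$ beyond distance $1/2$. Its numerator in (3.2) is bounded below independently of $\ell$. Its denominator is $O_m(1/\log(1/\ell))$. Fix $\ell$ so small that the second inequality in (6.3) holds.

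By (5.1), $x_1\omega_p=N*(x_1\mu)$. So $R\omega_p$ is a positive eigenfunction with eigenvalue $1$, in the mode $1$ and at $t=0$. The weight is positive, so this function cannot be orthogonal to the positive maximizer of Lemma 4.2. Hence $\tilde\lambda_1(0)=1$, and $\tilde\lambda_m(0)<1$ because $m\ge2$. Continuity provides $t_1\in(0,t_2)$.

**Step 3: raising the angular velocity.** Let $p_0=\eta\chi(R-1)$, with $0<\eta\le\varepsilon/2$ so small that $\max\omega_{p_0}<t_1/2$. This is possible by Lemma 4.1. Let $\tau>0$ be the value of $\omega_{p_0}$ at the center of the top of $K_{p_0}$.

Glue rescaled copies of $K_{p_0}$ one after another, and follow the quantity
$$e=\max_\Sigma\omega-\omega(P),$$
where $P$ is the center of the current top. By (6.2), the $i$-th scale can be chosen so small that:

- $\omega(P)$ increases by at least $3\tau/4$;
- $e^{\rm new}\le\max(e,\,t_1/2)-\tau/2$;
- $\max_{\Sigma_2}\omega$ increases by at most $2^{-i}$.

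After finitely many steps, $e\le t_1/2$. Moreover $\omega(P)$ is as large as we wish, while $\max_{\Sigma_2}\omega$ stays bounded.

The surface $\Sigma_2$ has not moved. Its contribution to (3.2) at $\Omega\ge\omega(P)$ is at most $C/(\omega(P)-\max_{\Sigma_2}\omega)$, with $C$ fixed. Continue until this bound is less than $\frac12(1-\tilde\lambda_m(t_1))$ and $\omega(P)>1/\varepsilon$.

**Step 4: conclusion.** Put $\Omega_j=\omega(P)+t_j$, and glue $P+\delta K_p$. For small $\delta$ and $\Omega\in[\Omega_1,\Omega_2]$, (6.2) shows that $\omega^{\rm new}-\Omega$ is positive on the last cap and negative on the rest of the lateral boundary. So this interval avoids all lateral values of $\omega^{\rm new}$.

The old outer parts contribute nonpositively to (3.2), and the quotient is invariant under dilations. Consequently
$$\limsup_{\delta\to0}\lambda_m(\Omega_1)\le\tilde\lambda_m(t_1)+\tfrac12\big(1-\tilde\lambda_m(t_1)\big)<1.$$
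The support of the rescaled test function $U$ meets no lateral surface except the last cap. By (6.3), $\lambda_m(\Omega_2)>1$ for small $\delta$.

Proposition 6.1(b) now gives a principal branch at some $\Omega_*\in(\Omega_1,\Omega_2)$. Its patches are bi-Lipschitz images of the final shape $D_0'$, so they are doubly connected.

All scales may be taken as small as we wish. The modified part is a graph whose caps have slope at most $\varepsilon/2$, and the original graph has slope $O(\phi_1)$ there. This proves the first assertion. ∎

### 6.4. Examples

**All three cases occur.** Let $K$ be bounded by one surface of the type in (H), and let $\omega_K$ be the angular velocity it generates. If $\omega_K$ is constant on $\partial K$, it is constant in $K$ by Lemma 4.1. The Newtonian potential of $K$ is then quadratic in $K$. By the theorem of Dive and Nikliborc, this forces $K$ to be an ellipsoid; see [15].

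Choose a non-ellipsoidal $K$ close to a ball. By the strong maximum principle,
$$\tau=\omega_K(0)-\min_{\partial K}\omega_K$$
is positive, and it is small. Remove from $K$ a hole $\delta K'$. As $\delta\to0$,
$$a_1\to\omega_K(0)-\tau,\qquad[a_2,b_2]\to\omega_K(0)-\omega_{K'}(\partial K').$$

For a spheroid $K'$, the function $\omega_{K'}$ is constant on $\partial K'$, and this constant covers $(0,1/2)$ as the aspect ratio varies. Values above $\tau$ give case 1, and values below $\tau$ give case 2.

Next let $K'$ run through the vertical dilates of a non-ellipsoidal shape sufficiently close to a ball. The interval $\omega_{K'}(\partial K')$ never degenerates, and by continuity its midpoint equals $\tau$ for some dilate. This gives $a_2<a_1<b_2$.

All these inequalities are strict, so they persist under small $C^2$ changes of the profiles. The examples can be taken equatorially symmetric.

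**Spherical shells.** Let the radii be $1$ and $\beta<1$. Then $\omega=(1-\beta^3)/3$ on $\Sigma_1$ and $\omega=0$ on $\Sigma_2$. On spherical harmonics of degree $l$,
$$\mathcal A=\begin{pmatrix}\frac{1-\beta^3}3&0\\0&0\end{pmatrix}-\frac1{2l+1}\begin{pmatrix}1&-\beta^{l+1}\\\beta^l&-1\end{pmatrix}.$$
The positive eigenfunction of the mode $m$ has $l=m$. Hence $m\ge m_*$ is equivalent to
$$(2m+1)(1-\beta^3)>6\,(1+\beta^{m+1/2}),$$
and then
$$\Omega_m^\pm=\frac{1-\beta^3}6\pm\sqrt{\Big(\frac{1-\beta^3}6-\frac1{2m+1}\Big)^2-\frac{\beta^{2m+1}}{(2m+1)^2}}.$$
By (6.1), a principal branch at $\Omega_*\in(b_2,a_1)$ requires $\lambda_m(\Omega_*)\le1$. So none exists there when the threshold inequality is strictly reversed. In particular, no threshold independent of the shape is possible for the branches of Theorem 1.1(1).

## Appendix. Bifurcation theory

**(A1) Change of Morse index** [3, 16]. Let $f(\Omega,h)$ be $C^2$ near $(\Omega_*,0)\in\mathbb R\times\mathbb R^d$, with $\nabla_hf(\Omega,0)=0$. Suppose that $\nabla_h^2f(\Omega,0)$ is invertible for $\Omega\ne\Omega_*$ and has different Morse indices on the two sides of $\Omega_*$. Then $(\Omega_*,0)$ is a limit of zeros of $\nabla_hf$ with $h\neq0$.

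**(A2) Curve selection** [18]. If $x$ lies in the closure of a semianalytic set $Z$, there is a real analytic curve $c$ with $c(0)=x$ and $c(s)\in Z$ for small $s>0$. We apply this to $Z=\{\nabla_hf=0,\ h\ne0\}$. By analyticity, the curve then lies in $Z$ for small $s<0$ as well.

**(A3) Spectral flow** [6]. A norm-continuous path of bounded self-adjoint Fredholm operators with invertible endpoints has an integer spectral flow. It is additive under direct sums, zero on paths of invertible operators, and unchanged by continuous congruences. For operators of the form identity plus compact, including matrices, it equals the difference of the Morse indices at the endpoints.
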